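\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pF}{p_{\mathrm{FA}}}
\newcommand{\mh}{\boldsymbol{\hat m}}
\newcommand{\Ac}{\boldsymbol{A}_c}
\newcommand{\As}{\boldsymbol{A}_s}

\title{The exact optimum of a multi-sensor gradient\\ axion-like particle dark matter search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gradient of an axion-like particle (ALP) dark matter field is a random vector, so the reach of a network of spin sensors depends on where they point.
Simulations of selected layouts have indicated that a second sensor improves the signal-to-noise ratio (SNR) by a factor of 2--3.
For the same isotropic field model, we solve the optimization exactly, over all orientations, schedules and statistical tests.
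The key is a theorem: a Gaussian signal of given mean power is easiest to detect when its nonzero covariance eigenvalues are equal.
Within one coherence time, the best $n$-sensor network has a fifth-percentile SNR $2.31\sqrt n$ times that of one sensor parallel to Earth's axis. This includes $n=1$, so the gain beyond $\sqrt n$ does not require a second sensor.
At equal exposure, no preset search of any duration improves on the median exclusion limit of this network by more than 0.5\%.
Then, we show that steering the sensors in response to the data overcomes the bound for preset networks. For one target mass and in the limit of high significance, the gain rises from $2.31\sqrt n$ to $3.58\sqrt n$, which is again optimal.
\end{abstract}

\section{Introduction}
Axion-Like Particles (ALPs) are among the leading candidates for dark matter. If they are light enough, they form a classical field $a$ in the galaxy, which oscillates near the Compton frequency $\omega_a$ and keeps its amplitude and phase for a coherence time $\tau_a$. Its gradient acts on a spin $\boldsymbol\sigma$ through
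\begin{equation}
 \mathcal H=g\,\boldsymbol\nabla a\cdot\boldsymbol\sigma\,.
\end{equation}
An experiment of duration $T\ll\tau_a$ sees a single random realization of this gradient \cite{Centers,Lisanti}. Its sensitivity to $g$ is then limited by the chance that the gradient is small along the directions it monitors.

Gavilan-Martin \emph{et al.}\ \cite{Notes} simulated this effect for several sensor layouts. They found that the lower 5\% point of the Signal-to-Noise Ratio (SNR) grows by a factor of 2--3 from one sensor to two, and as $\sqrt n$ for larger numbers $n$. A comparison of this kind leaves open whether another layout or another analysis would do better. Here we determine the best sensitivity that can be reached, and the networks that reach it.

The manuscript has two parts. First, we optimize the sensor axes and the statistical test together for $T\ll\tau_a$. Then, we ask whether the measurement time can be used better, either by spreading it over several coherence times or by steering the sensors during the run. All results are analytic. The quoted numbers follow from elementary functions and tabulated $\chi^2$ quantiles.

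\section{The ALP field gradient and the optimal scaling with number of sensors}
A daily modulated sensor sees a carrier at $\omega_a$ and two sidebands at $\omega_a\pm\omega_E$, where $\omega_E$ is the sidereal frequency. The likelihood of this signal is given in Refs.\,\cite{Lisanti,Amaral}, and the Mainz--Krak\'ow search \cite{Interferometer} combined it between two stations. For dark photons of fixed polarization, Caputo \emph{et al.}\ \cite{Caputo} identified preferred latitudes of $35.26^\circ$ and $54.74^\circ$. The same angle appears below. What we add is the proof that no other preset network, with any analysis, does better.

On the mathematical side, sharing a signal equally among a suitable number of modes is the classical ``optimal diversity'' prescription of communication theory, where it is studied through error bounds \cite{Kennedy,VanTrees}. The closest exact results concern the tail of a Gaussian quadratic form at a fixed threshold \cite{SzekelyBakirov,AHT}. In particular, Abbe, Huang and Telatar \cite{AHT} proved that equal nonzero weights minimize the lower tail of a weighted sum of exponential variables. This describes the signal alone. In a search, noise is present, and both the best statistic and its threshold change with the network. Theorem~\ref{th:modes} treats that problem; we are not aware of an earlier solution.

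\subsection{Signal model and figure of merit}
We label the samples of all sensors by one index $j$,
\begin{equation}
 X_j=\frac{g}{\mu_j}\,\mh_j\cdot\boldsymbol\nabla a(t_j)+\eta_j\,,\qquad \eta_j\sim\mathcal N(0,\sigma_j^2)\,.
\end{equation}
Here $\mu_j$ is the gyromagnetic ratio, the noise terms are independent, and $\mh_j$ is the sensitive axis in an inertial frame. The times, axes and noise levels are arbitrary, but until Sec.\,\ref{sec:steer} they are \emph{preset}, that is, they do not depend on the data. The total exposure is $W=\sum_jw_j$, with $w_j=(\mu_j\sigma_j)^{-2}$. For $n$ identical sensors, $W\propto nT$.

The gradient is a centered Gaussian field with covariance $C=\langle\boldsymbol\nabla a\,\boldsymbol\nabla a^{\mathsf T}\rangle$. As in Ref.\,\cite{Notes}, we take $C=C_0\mathbf 1$; Sec.\,\ref{sec:aniso} relaxes this. Let $s_j$ be the signal part of $X_j/\sigma_j$. The matched-filter SNR $\rho$ is given by $\rho^2=\sum_js_j^2$, and its mean square
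\begin{equation}\label{eq:S}
 S=\langle\rho^2\rangle=g^2C_0W
\end{equation}
does not depend on the orientations. In the eigenbasis of $\langle s_js_{j'}\rangle$, the normalized data are independent \emph{modes}
\begin{equation}\label{eq:modes}
 Y_i\sim\mathcal N(0,1+\lambda_i)\,,\qquad \lambda_i\ge0\,,\qquad \sum_i\lambda_i=S\,,
\end{equation}
and $\lambda_i=0$ in the absence of ALPs. The design of the network therefore only decides how $S$ is shared among the modes.

We say that a search \emph{reaches} $(\pF,\beta)$ at coupling $g$ if some test has false-alarm probability at most $\pF$ and misses the signal with probability at most $\beta$. A small $\pF$ describes a discovery. Exclusion limits are also covered. Let $\hat g$ be any upper limit at 95\% confidence level, and let $g$ exceed its median for noise-only data. Then the test ``signal if $\hat g\ge g$'' reaches $(1/2,0.05)$. For the median CL$_s$ limit, the method of Ref.\,\cite{Interferometer}, the corresponding pair is $(1/2,0.025)$.

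\subsection{Equal modes are optimal}
\begin{theorem}\label{th:modes}
Fix $S>0$, $0<\pF<1$ and a number of modes $d$. Let $\beta(\lambda)$ be the smallest miss probability of any test with false-alarm probability $\pF$ in the model \eqref{eq:modes}. At every minimum of $\beta(\lambda)$, all nonzero $\lambda_i$ are equal.
\end{theorem}

We follow the three-step plan of Ref.\,\cite{AHT}: a minimum has at most two distinct nonzero values, the smaller one occurs only once, and the remaining case is impossible. Each step needs a different argument here, because the test changes with $\lambda$.

\paragraph{Preliminaries.}
A minimum exists, since $|\beta(\lambda)-\beta(\lambda')|$ is bounded by the total variation distance between the two signal distributions, so that $\beta$ is continuous. We take a minimum and discard its zero entries.

By the Neyman--Pearson lemma, the best test reports a signal when $\frac12\sum_ic(\lambda_i)Y_i^2$ exceeds a threshold $t=t(\lambda)$, where $c(\mu)=\mu/(1+\mu)$. Therefore
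\begin{equation}
 \beta(\lambda)=\mathbb P(Q\le t)\,,\qquad Q=\sum_i\lambda_i\Gamma_i\,,
\end{equation}
where the $\Gamma_i$ are independent unit-scale gamma variables of shape $\nu=1/2$. (The proof works for any $\nu>0$.)

Let $f$ be the density of $Q$. Let $f_x$ and $f_{xy}$ be the densities of $Q+xE$ and $Q+xE+yE'$, where $E,E'$ are independent unit exponential variables. These densities are positive and smooth in $t>0$ and in the positive parameters. They are always evaluated at $t$, and a prime on them means $\partial_t$. The Laplace transform of $f$ is $\prod_i(1+\lambda_iz)^{-\nu}$, and each subscript $x$ divides it by $1+xz$. Comparing transforms gives
\begin{gather}
 xf_x'=f-f_x\,,\qquad xf_{xx}'=f_x-f_{xx}\,,\label{eq:I1}\\
 (y-x)f_{xy}=yf_y-xf_x\,,\qquad (y-x)f_{xy}'=f_x-f_y\,,\label{eq:I2}\\
 tf=\nu\sum_i\lambda_if_{\lambda_i}\,,\qquad tf_x=xf_{xx}+\nu\sum_i\lambda_if_{x\lambda_i}\,,\label{eq:I3}\\
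 \partial_{\lambda_i}\mathbb P(Q\le t)=-\nu f_{\lambda_i}\,,\qquad
 \partial_{\lambda_i}f_x=-\nu f'_{x\lambda_i}\,,\qquad \partial_xf_x=-f'_{xx}\,,\label{eq:I4}
\end{gather}
where $t$ is held fixed in the last line.

The test designed for $\lambda$ misses a signal $\lambda'$ with probability $\mathbb P\big(\sum_ic(\lambda_i)(1+\lambda_i')\Gamma_i\le t\big)$. This is at least $\beta(\lambda')$, with equality at $\lambda'=\lambda$, so the two gradients agree there:
\begin{equation}\label{eq:grad}
 \partial_{\lambda_i}\beta=-\nu\,\varphi(\lambda_i)\,,\qquad \varphi(\mu)=c(\mu)f_\mu\,.
\end{equation}
At the minimum, all $\varphi(\lambda_i)$ thus share one value $K>0$.

Now move along a line with direction $v$, where $\sum_iv_i=0$, and denote derivatives along it by dots. From $0=\dot\beta=-\nu\sum_jv_jf_{\lambda_j}+f\dot t$ we obtain $\dot t$. Differentiating Eq.\,\eqref{eq:grad} then gives
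\begin{equation}\label{eq:hess}
 \frac{\ddot\beta}{\nu}=-\sum_iv_i^2\,\varphi'(\lambda_i)
 +\nu\sum_{i,j}v_iv_j\,c(\lambda_i)\Big[f'_{\lambda_i\lambda_j}-\frac{f'_{\lambda_i}f_{\lambda_j}}{f}\Big]\,,
\end{equation}
where $\varphi'(\mu)=f_\mu/(1+\mu)^2-c(\mu)f'_{\mu\mu}$ is taken at fixed $Q$ and $t$. A minimum requires $\ddot\beta\ge0$.

\paragraph{Step 1: at most two values.}
Writing $f_\mu$ as a convolution, we have for $r>0$
\begin{equation}
 J(r)\equiv\frac{1+r}{r}\big[\varphi(1/r)-K\big]=\int_0^\infty\psi(u)e^{-ru}\,du-K\,,\qquad\psi(u)=f(t-u)-K\,,
\end{equation}
with $f=0$ at negative arguments. A sum of independent gamma variables has a unimodal density \cite{SzekelyBakirov,RoostaSzekely}. Hence there are $0\le u_1\le u_2\le t$ such that $\psi\ge0$ between them and $\psi\le0$ outside. Since $\psi=-K$ for $u>t$,
\begin{equation}
 (\partial_r+u_1)(\partial_r+u_2)J=\int_0^\infty(u-u_1)(u-u_2)\psi(u)e^{-ru}\,du-Ku_1u_2<0\,.
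\end{equation}
Because $\partial_r+u=e^{-ur}\partial_re^{ur}$, Rolle's theorem shows that $J$ has at most two zeros, counted with multiplicity. So the $\lambda_i$ take at most two values. Suppose that they take two, $x<y$. Both zeros are then simple, and $J<0$ for $r\to0$ and $r\to\infty$. It follows that $\varphi'(x)>0$.

\paragraph{Step 2: the smaller value occurs once.}
If $\lambda_1=\lambda_2=x$, take $v=(1,-1,0,\dots,0)$. The double sum in Eq.\,\eqref{eq:hess} vanishes and $\ddot\beta=-2\nu\varphi'(x)<0$, a contradiction.

\paragraph{Step 3: the remaining case.}
We are left with $\lambda=(x,y,\dots,y)$, where $y$ occurs $m\ge1$ times and $S=x+my$. Define
\begin{equation}
 D=(1+x)(1+y)\,,\quad N=(1+x)+m(1+y)\,,\quad V=x(1+x)+my(1+y)\,.
\end{equation}
Measure all densities in units of $K$. Then $f_x=(1+x)/x$ and $f_y=(1+y)/y$, and Eqs.\,\eqref{eq:I2} and \eqref{eq:I3} fix the others:
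\begin{equation}
 f_{xy}=1\,,\quad f'_{xy}=\frac1{xy}\,,\quad f=\frac{\nu N}{t}\,,\quad
 f_{xx}=\frac{tf_x-m\nu y}{(1+\nu)x}\,,\quad f_{yy}=\frac{tf_y-\nu x}{(1+m\nu)y}\,.
\end{equation}
For $v=(1,-1/m,\dots,-1/m)$, Eq.\,\eqref{eq:hess} reads
\begin{equation}\label{eq:hess2}
\begin{split}
 \frac{\ddot\beta}{\nu K}={}&-\frac1{x(1+x)}-\frac1{my(1+y)}+(1+\nu)c(x)f'_{xx}+\Big(\nu+\frac1m\Big)c(y)f'_{yy}\\
 &-\nu\,\frac{c(x)+c(y)}{xy}-\nu\big[c(x)f_x'-c(y)f_y'\big]\frac{f_x-f_y}{f}\,.
\end{split}
\end{equation}
By Eq.\,\eqref{eq:I1}, the third and fourth terms are
\[
 \frac{1+\nu}{x}-\frac t{x^2}+\frac{m\nu y}{x(1+x)}\qquad\text{and}\qquad
 \frac{1+m\nu}{my}-\frac t{my^2}+\frac{\nu x}{my(1+y)}\,.
\]
Also $c(x)f_x'-c(y)f_y'=(y-x)[f/D-1/(xy)]$, so the second line of Eq.\,\eqref{eq:hess2} equals
\[
 -\frac{\nu}{x(1+x)}-\frac{\nu}{y(1+y)}+\frac{t(y-x)^2}{Nx^2y^2}\,.
\]
Adding the terms and using $N(x^2+my^2)-m(y-x)^2=SV$, we find
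\begin{equation}\label{eq:hess3}
\begin{split}
 \frac{\ddot\beta}{\nu K}&=\frac{x+\nu S}{x(1+x)}+\frac{y+\nu S}{my(1+y)}-\frac{t\,SV}{mNx^2y^2}\\
 &=\frac{SV}{mDxy}\Big(\frac{Nxy}{SV}-\varepsilon\Big)\,,\qquad \varepsilon\equiv\frac{tD}{Nxy}-\nu\,.
\end{split}
\end{equation}

It remains to show that the last bracket is negative. Put $R=(1+y)/(1+x)$ and $w=y/x$, so that $w>R>1$. Then
\begin{equation}\label{eq:first}
 \frac{Nxy}{SV}=\frac{(1+mR)\,w}{(1+mw)(1+mRw)}<\frac{R}{1+mR^2}\,,
\end{equation}
because the middle expression decreases for $w\ge1$ and equals the right side at $w=R$.

To bound $\varepsilon$, consider $U=x\Gamma_1/t$ conditioned on $Q=t$. Its density on $(0,1)$ is proportional to
\begin{equation}\label{eq:U}
 u^{\nu-1}(1-u)^{m\nu-1}e^{-\kappa u}\,,\qquad\kappa=t\,(1/x-1/y)>0\,.
\end{equation}
Its mean is $\nu xf_x/(tf)=(1+x)/N=1/(1+mR)$. Moreover, $\nu+\varepsilon=\kappa R/[(R-1)(1+mR)]$. Lemma~\ref{lem} below therefore gives $\varepsilon>R/(1+mR^2)$. With Eqs.\,\eqref{eq:hess3} and \eqref{eq:first}, this yields $\ddot\beta<0$, a contradiction. Theorem~\ref{th:modes} follows.\qed

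\begin{lemma}\label{lem}
Let $\nu>0$ and $m\ge1$. For the density \eqref{eq:U}, define $R(\kappa)$ by $\langle U\rangle=1/(1+mR)$. Then, for every $\kappa>0$,
\begin{equation}
 \kappa>\kappa_0(R)\equiv\frac{(R-1)(1+mR)}{R}\Big(\nu+\frac{R}{1+mR^2}\Big)\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $R(0)=1$ and $d\langle U\rangle/d\kappa=-\mathrm{Var}\,U<0$. Hence $R'>0$, and $R>1$ for $\kappa>0$. Integrating the derivative of $u^\nu(1-u)^{m\nu}e^{-\kappa u}$ over $(0,1)$ gives $\kappa\langle U(1-U)\rangle=\nu[1-(m+1)\langle U\rangle]$. This expresses the variance through the mean and leads to
\begin{equation}
 R'=R-\nu(R-1)(1+mR)/\kappa\,.
\end{equation}
Wherever $0<\kappa\le\kappa_0(R)$, it follows that
\[
 \frac1{R'}\ge\nu\Big(m+\frac1{R^2}\Big)+\frac1R\,.
\]
On the other hand, direct differentiation gives, for $R>1$,
\[
 \frac{d\kappa_0}{dR}=\nu\Big(m+\frac1{R^2}\Big)+\frac1R-\frac{(R-1)(mR+1)(mR^2-1)}{R\,(1+mR^2)^2}\,,
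\]
which is strictly smaller. Thus $\Delta(\kappa)=\kappa-\kappa_0(R(\kappa))$ has $\Delta'>0$ at every $\kappa>0$ with $\Delta\le0$. Suppose $\Delta(\kappa_1)\le0$ for some $\kappa_1>0$. Since $\Delta(0)=0$ and $\Delta'(\kappa_1)>0$, the function $\Delta$ has a negative minimum inside $(0,\kappa_1)$. There $\Delta'=0$, which is impossible.
\end{proof}

\subsection{The optimal network}
Let $F_k$ be the $\chi^2$ distribution function with $k$ degrees of freedom, and set $u_k=F_k^{-1}(1-\pF)$ and $l_k=F_k^{-1}(\beta)$. With $k$ equal modes, the best test uses $\sum_{i\le k}Y_i^2$ and has miss probability $F_k\big(u_k/(1+S/k)\big)$. By Theorem~\ref{th:modes}, a search with at most $d$ nonzero modes can reach $(\pF,\beta)$ only if
\begin{equation}\label{eq:Sk}
 S\ge\min_{k\le d}S_k\,,\qquad S_k=k\Big(\frac{u_k}{l_k}-1\Big)\,.
\end{equation}
At equality, it must have $k$ equal modes for a minimizing $k$. Table~\ref{tab} lists $S_k$.

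\begin{table}[htb]
\centering\small
\begin{tabular}{l|cccccccc}
$k$&1&2&3&4&5&6&7&8\\\hline
$u_k$ ($\pF=1/2$)&0.4549&1.3863&2.3660&3.3567&4.3515&5.3481&6.3458&7.3441\\
$l_k$ ($\beta=0.05$)&0.00393&0.1026&0.3518&0.7107&1.1455&1.6354&2.1673&2.7326\\
$S_k$ ($\beta=0.05$)&114.7&25.03&17.17&14.89&13.99&13.62&13.495&13.500\\
$S_k$ ($\beta=0.025$)&462&52.8&29.9&23.7&21.2&19.9&19.3&19.0
\end{tabular}
\caption{Mean-square SNR that $k$ equal modes need for a median exclusion. The last row applies to CL$_s$ limits.}
\label{tab}
\end{table}

For $T\ll\tau_a$ and baselines much shorter than the coherence length,
\begin{equation}
 \boldsymbol\nabla a(t)=\Ac\cos\omega_at+\As\sin\omega_at\,,
\end{equation}
where $\Ac$ and $\As$ are independent Gaussian vectors of covariance $C$. This is equivalent to the Rayleigh amplitudes and uniform phases of Ref.\,\cite{Notes}. There are then at most six nonzero modes. Their $\lambda_i$ are the eigenvalues of $g^2C_0M$, where
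\begin{equation}
 M=\sum_jw_j\,\boldsymbol h_j\boldsymbol h_j^{\mathsf T}\,,\qquad
 \boldsymbol h_j=(\mh_j\cos\omega_at_j,\ \mh_j\sin\omega_at_j)\in\mathbb R^6\,.
\end{equation}
We call a network \emph{balanced} if $M=(W/6)\mathbf 1$.

\begin{theorem}\label{th:network}
Let $T\ll\tau_a$, $\pF\le1/2$, and $\beta=0.05$ or $0.025$. The smallest coupling at which any preset network of exposure $W$, with any test, reaches $(\pF,\beta)$ is
\begin{equation}\label{eq:gopt}
 g_{\mathrm{opt}}=\sqrt{\frac{S_6}{C_0W}}\,.
\end{equation}
It is attained if and only if the network is balanced.
\end{theorem}
\begin{proof}
By Eq.\,\eqref{eq:Sk}, we only need $S_k>S_6$ for $k<6$. For $\pF=1/2$ this is read from Table~\ref{tab}. For smaller $\pF$ we use van Zwet's ordering of gamma distributions \cite{vanZwet}, which states that $H=F_k^{-1}\circ F_6$ is convex for $k<6$. In
\[
 \frac{S_k}{S_6}=\frac{k\,l_6}{6\,l_k}\;\frac{H(u_6)-H(l_6)}{u_6-l_6}\,,
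\]
the last factor is the slope of a chord of $H$. It cannot decrease when $\pF$ is lowered and $u_6$ grows.
\end{proof}

The best median 95\% limit is thus $g_{\mathrm{opt}}=3.69/\sqrt{C_0W}$. It is obtained by excluding every $g$ with $\sum_{i\le6}Y_i^2<(1+g^2C_0W/6)\,l_6$.

Balanced networks exist for every $n$. Take Earth-fixed sensors at angles $\theta$ to the rotation axis, sampled uniformly at rate $f_s$ for a whole number of sidereal days. As in Ref.\,\cite{Notes}, let $\omega_a$ lie on the Fourier grid, with $\omega_E<\omega_a<\pi f_s-\omega_E$. All oscillating terms in $M$ then sum to zero, and
\begin{equation}\label{eq:Mp}
 M=\frac W2\,\mathrm{diag}\Big(\frac{1-p}2,\frac{1-p}2,\,p,\,\frac{1-p}2,\frac{1-p}2,\,p\Big)\,,
\end{equation}
where $p$ is the exposure-weighted average of $\cos^2\theta$. Such a network is optimal exactly when $p=1/3$.

In particular, \emph{a single sensor at $\theta=54.7^\circ$ is already optimal}, and so is any set of such sensors, whatever their noise levels. At latitude $50^\circ$, this is a horizontal axis turned $26^\circ$ away from north. The optimal sensitivity scales exactly as $\sqrt n$ from $n=1$ onward. The excess over $\sqrt2$ found in Ref.\,\cite{Notes} for a second sensor reflects the orientation of the first one.

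The figure of merit of Ref.\,\cite{Notes} is the 5\% point of the SNR. Its optimum follows as a limit; for modes that come in equal pairs, it is also contained in Ref.\,\cite{AHT}. Let $q$ be the 5\% point of $\rho^2=2Q$, and multiply all $\lambda_i$ by a large number $L$. The test $\sum_ic(L\lambda_i)Y_i^2>Lq$ has miss probability $0.05$, and its false-alarm probability is at most $1-F_6(Lq)$. Theorem~\ref{th:network} gives $LS\ge6(Lq/l_6-1)$, and $L\to\infty$ yields
\begin{equation}
 q\le S\,l_6/6=0.2726\,S\,,
\end{equation}
with equality for balanced networks. A sensor parallel to Earth's axis has two equal modes and $q=0.0513\,S$. A perpendicular one has four, and $q=0.1777\,S$.

Table~\ref{tab:gain} collects the gains. They depend considerably on the criterion, and the SNR percentile overstates the improvement of a median limit. The factors 1.8 and 2.8 of Ref.\,\cite{Notes} refer to the particular estimator used there, so they are not directly comparable with these entries.

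\begin{table}[htb]
\centering\small
\begin{tabular}{l|cc}
Criterion&vs.\ one parallel sensor&vs.\ one perpendicular sensor\\\hline
Median 95\% limit&$1.36\sqrt n$&$1.05\sqrt n$\\
Median 95\% CL$_s$ limit&$1.63\sqrt n$&$1.09\sqrt n$\\
5\% point of $\rho$, or discovery with $\pF\to0$&$2.31\sqrt n$&$1.24\sqrt n$\\\hline
Discovery with $\pF\to0$, steered (Sec.\,\ref{sec:steer})&$3.58\sqrt n$&$1.92\sqrt n$
\end{tabular}
\caption{Largest possible gain in sensitivity for $n$ identical sensors. Discovery means $\beta=0.05$. The first three rows are for preset networks.}
\label{tab:gain}
\end{table}

\subsection{Unbalanced networks and anisotropic halos}\label{sec:aniso}
For general $C$ and invertible $M$, the six modes have geometric mean
\[
 \bar\lambda=g^2(\det C)^{1/3}(\det M)^{1/6}\,.
\]
The test $\sum_{i\le6}Y_i^2>u_6$ uses the power in the space of the six signal templates, so it needs no knowledge of $C$. We claim that it reaches $(\pF,\beta)$ whenever
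\begin{equation}\label{eq:det}
 6\bar\lambda\ge S_6\,.
\end{equation}
The argument is that of Ref.\,\cite{Yu}. With $b_i=\ln(1+\lambda_i)$, the miss probability is $\mathbb P\big(2\sum_ie^{b_i+\ln\Gamma_i}\le u_6\big)$. The event is convex in $(b,\ln\Gamma)$, and $\ln\Gamma_i$ has a log-concave density. By Pr\'ekopa's theorem (marginals of log-concave functions are log-concave), the probability is log-concave in $b$. It is also symmetric, so it can only grow when the $b_i$ are replaced by their mean $\bar b$. Since $e^{\bar b}\ge1+\bar\lambda$, it is at most $F_6\big(u_6/(1+\bar\lambda)\big)$, as claimed.

Equation~\eqref{eq:det} bounds the loss caused by data gaps or imperfect orientations. For Eq.\,\eqref{eq:Mp} and an isotropic halo, it gives
\[
 g/g_{\mathrm{opt}}\le\big[27p(1-p)^2/4\big]^{-1/6}\,.
\]
Equal numbers of parallel and perpendicular sensors have $p=1/2$. The Mainz--Krak\'ow geometry with equal exposures has $p=0.21$. Both layouts of Ref.\,\cite{Notes} are therefore within 3\% of the best preset network, when analyzed with this test.

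Equation~\eqref{eq:det} also shows that a balanced network attains Eq.\,\eqref{eq:gopt} for \emph{every} halo with $(\det C)^{1/3}\ge C_0$. No preset search can guarantee more over this class, because the class contains the isotropic halo. Balanced networks are thus minimax optimal when the shape of $C$ is unknown.

If $C$ is known, we obtain only a bound. Since $S\le g^2C_{\max}W$, with $C_{\max}$ the largest eigenvalue of $C$, no preset network improves on this guarantee by more than a factor $[C_{\max}/(\det C)^{1/3}]^{1/2}$. For the standard halo, with eigenvalues roughly in the ratio $3:1:1$, this factor is about 1.4.

\section{Optimal use of the measurement time}
Equation~\eqref{eq:gopt} scales as $T^{-1/2}$. It rests on two assumptions: the field stays coherent, and the axes are chosen in advance. We now remove each of them in turn, keeping $C=C_0\mathbf 1$.

\subsection{Several coherence times: spread or not?}
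An experiment could distribute its exposure over many coherence times, or coherence lengths, to lower the risk of an unfavorable realization. Equations~\eqref{eq:S} and \eqref{eq:modes} still hold, because they only involve the covariance of the field at one point. The only change is that the number of modes is unrestricted. Theorem~\ref{th:modes} covers this case as well.

\begin{theorem}\label{th:time}
For any ALP mass, coherence time, baseline and preset schedule, every upper limit at 95\% confidence level has a noise-only median of at least $\sqrt{13.49/(C_0W)}$.
\end{theorem}
\begin{proof}
By Eq.\,\eqref{eq:Sk}, we need $S_k\ge13.49$ for all $k$ at $(\pF,\beta)=(1/2,0.05)$. Table~\ref{tab} covers $k\le8$.

The ratio $S_k/k$ is the variance needed per mode. It does not increase with $k$, since an additional mode can be ignored. Tabulated quantiles give the lower bounds
\begin{center}\small
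\begin{tabular}{l|ccccccccccc}
$k$&9&10&11&12&13&14&16&19&24&32&50\\\hline
$S_k/k\ge$&1.509&1.37&1.26&1.16&1.09&1.03&0.92&0.81&0.68&0.56&0.41
\end{tabular}
\end{center}
Applying to each $k$ the first column at or above it gives $S_k>13.5$ for $9\le k\le50$.

For larger $k$, the relative entropy of the noise-only data with respect to the signal data must be at least that of the test outcomes. With $\lambda=S_k/k$,
\[
 \frac12\ln\frac{0.5}{0.05}+\frac12\ln\frac{0.5}{0.95}\le\frac k2\Big[\ln(1+\lambda)-\frac\lambda{1+\lambda}\Big]\le\frac{S_k^2}{4(k+S_k)}\,.
\]
The left side exceeds $0.83$. For $k>50$ and $S_k\le13.5$, the right side would be below $0.72$.
\end{proof}

Since $\sqrt{13.62/13.49}<1.005$, no preset search improves by more than 0.5\% on the median limit that one tilted sensor of the same exposure sets within one coherence time.

\subsection{Steering the sensors}\label{sec:steer}
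A preset network divides its exposure among three directions because it does not know where the gradient points. For $T\ll\tau_a$, this can be learned during the run. Choosing later measurements from earlier data is the idea of Chernoff's sequential design \cite{Chernoff}. We now find its exact benefit in the limit of high significance.

Consider one target mass, and divide the run into $B\ge4$ blocks of equal exposure. In each block, every sensor samples a whole number of ALP periods uniformly, below the Nyquist frequency, with its axis fixed in the inertial frame. The axes may depend on all data from earlier blocks. A block with axis $\mh$ contributes $(S/B)\,\mh^{\mathsf T}G\mh$ to $\rho^2$, where
\begin{equation}
 G=\frac{\Ac\Ac^{\mathsf T}+\As\As^{\mathsf T}}{2C_0}\,.
\end{equation}
The largest eigenvalue $\Lambda$ of $G$ belongs to the major axis of the ellipse traced by the gradient.

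The nonzero eigenvalues $\Lambda>\Lambda'$ of $G$ are those of a $2\times2$ Wishart matrix with three degrees of freedom. Their joint density is proportional to $(\Lambda-\Lambda')e^{-\Lambda-\Lambda'}$. Hence $\Lambda'$ is exponential with mean $1/2$, and $\Lambda-\Lambda'$ is an independent gamma variable of shape 2. Convolving the two gives
\begin{equation}
 \mathbb P(\Lambda\le z)=1-2ze^{-z}-e^{-2z}\,,
\end{equation}
whose 5\% point is $q_\Lambda=0.657$.

\begin{theorem}\label{th:steer}
Let $S_{\mathrm{st}}$ be the infimum of the $S$ at which some steering rule and test reach $(\pF,0.05)$, and let $b=\ln(1/\pF)$. As $\pF\to0$,
\begin{equation}
 \frac1{q_\Lambda}\le\liminf\frac{S_{\mathrm{st}}}{2b}\le\limsup\frac{S_{\mathrm{st}}}{2b}\le\frac1{(1-3/B)\,q_\Lambda}\,.
\end{equation}
\end{theorem}
\begin{proof}
For the upper bound, fix $q<q_\Lambda$ and let $S=2b/[(1-3/B)q]$. Use the first three blocks to measure along three orthogonal axes. This estimates each component of $\Ac/\sqrt{C_0}$ and $\As/\sqrt{C_0}$ with variance $2B/S\to0$. The resulting estimate $\hat G$ therefore tends to $G$ in probability. In the remaining blocks, point all sensors along the leading eigenvector $\mh$ of $\hat G$. It satisfies $\mh^{\mathsf T}G\mh\ge\Lambda-2\|\hat G-G\|$.

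Report a signal if the power in the two normalized quadratures of these remaining blocks exceeds $2b$. Without ALPs, this power follows $\chi^2_2$ whatever $\mh$ is, so the false-alarm probability is exactly $\pF$. With ALPs, the power divided by $2b$ tends to $\Lambda/q$ in probability. The miss probability thus tends to $\mathbb P(\Lambda<q)<0.05$.

For the lower bound, fix $q>q_\Lambda$ and take any steering rules and tests with $S\le2b/q$. Condition on a field realization with $\Lambda<q$, and choose $\gamma$ with $\Lambda/q<\gamma<1$. The log-likelihood ratio of this realization against noise is
\[
 \ell=\sum_js_j\frac{\eta_j}{\sigma_j}+\frac12\sum_js_j^2\,,\qquad\text{with}\quad\sum_js_j^2\le S\Lambda\le\frac{2b\Lambda}{q}\,.
\]
Each $s_j$ is determined by earlier data. The first sum is therefore a martingale of variance at most $2b\Lambda/q$, and Chebyshev's inequality gives $\mathbb P(\ell>\gamma b)=O(1/b)$. The probability of a detection is at most
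\[
 e^{\gamma b}\pF+\mathbb P(\ell>\gamma b)\to0\,.
\]
By Fatou's lemma, the miss probability is asymptotically at least $\mathbb P(\Lambda<q)>0.05$.
\end{proof}

For preset networks, $u_6/(2b)\to1$ and Theorem~\ref{th:network} gives $S_6/(2b)\to1/0.2726$. For many blocks, steering thus lowers the discoverable coupling by a factor
\begin{equation}
 \sqrt{0.657/0.2726}=1.55
\end{equation}
relative to the best preset network, and no steering rule of this kind does better. In this limit, $n$ steered sensors are worth $2.4\,n$ optimally placed preset ones.

\section{Conclusion}
We have determined the best sensitivity of a gradient ALP search with any number of sensors, for the isotropic field model of Ref.\,\cite{Notes}. Among preset networks within one coherence time, the optimum is reached exactly by the balanced ones, which include a single sensor at $54.7^\circ$ to Earth's axis. The optimal scaling is $\sqrt n$ from the first sensor onward. Spreading the exposure over several coherence times improves the median limit by less than 0.5\%.

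A substantial further gain requires axes that respond to the data. At high significance, steering toward the major axis of the gradient gains a factor of 1.55, which is the most that block-wise steering allows. This statement is asymptotic and concerns one target mass. We have not determined the steering gain at a finite threshold or in a broadband scan, nor the exact optimum for a known anisotropic halo.

\end{document}
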